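\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Per}{{\rm Per}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\widehat{h}}

\title[Doubly exponential lower bounds]{Doubly exponential lower bounds for fields of periodic points and negative orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

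\begin{document}

\begin{abstract}
Let $K$ be a number field and $f$ an endomorphism of $\P^k$ over $K$ of degree $d\geq 3$. We prove that $[K(\Per_n):K]$ is doubly exponential in $n$ for infinitely many $n$ for almost every $f$, and for all large $n$ for almost every polynomial $f$. For almost every polynomial $f$ with $d^k\geq 5$ and every affine point $y$, we also obtain the optimal bound $[K(f^{-n}(y)):K]\geq \exp(cd^{kn})$, and show that boundedly many Galois orbits contain most of $f^{-n}(y)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $f:\P^k\to\P^k$ an endomorphism over $K$ of degree $d\geq 2$. We write $\Per_n$ for the set of solutions of $f^n(x)=x$, and $K(\Per_n)$ for the field that they generate. Dinh and Yap \cite{DY25} showed that $[K(\Per_n):K]\geq\lambda^n$ for some $\lambda>1$ and all large $n$. For power maps and Latt\`es maps the growth is indeed exponential. The trivial upper bound $|\Per_n|!$, however, is doubly exponential. We show that for typical maps, in every dimension, it is the upper bound that has the right shape.

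We represent $f$ by forms $F_0,\dots,F_k$ of degree $d$ with coefficients in $\Oc_K$, and call $f$ \emph{polynomial} if $F_0=z_0^d$. Densities are computed among tuples whose coefficients have size at most $T$ at all archimedean places, with $T\to\infty$. ``Almost every'' refers to a set of density one.

\begin{theorem}\label{Main1}
Assume that $d^k\geq 3$. For almost every endomorphism $f$ of $\P^k$ of degree $d$ and every $\eps>0$, there exists $\lambda>1$ such that
$$[K(\Per_n):K]\geq \exp(\lambda^n)$$
for all $n$ in a set of upper density at least $1-\eps$. More precisely, for these $n$ the Galois closure of $K(x)/K$ has degree at least $\exp(\lambda^n)$ for all but a proportion $\lambda^{-n}$ of the points $x\in\Per_n$.
\end{theorem}

\begin{theorem}\label{Main2}
Assume that $d\geq 3$. For almost every polynomial endomorphism of $\P^k$ of degree $d$, there exists $\lambda>1$ such that both conclusions of Theorem \ref{Main1} hold for all sufficiently large $n$. The same is true for a positive proportion of all endomorphisms of degree $d$.
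\end{theorem}

Exponential lower bounds follow from Baker \cite{Bak06} on $\P^1$ and from Masser \cite{Mas84} on abelian varieties. They were proven by Yap \cite{Yap24} on surfaces and in \cite{DY25} for all polarized endomorphisms of smooth varieties. When the coefficients of $f$ are indeterminates, the Galois action on periodic points was studied by Bousch \cite{Bou92}, Morton \cite{Mor98} and Fakhruddin \cite{Fak14}. Hilbert's irreducibility theorem transfers such results to number fields one period at a time, see also \cite{Kru19}, but says nothing about a fixed map as $n\to\infty$. We know of no earlier published super-exponential bound for $[K(\Per_n):K]$ for a fixed map over a number field.

For negative orbits we obtain the exact order of growth, with no restriction on the base point in $\A^k$.

\begin{theorem}\label{Main3}
Assume that $d\geq 3$ and $d^k\geq 5$. For almost every polynomial endomorphism $f$ of $\P^k$ of degree $d$ and every $y\in\A^k(K)$, there exists $c>0$ such that
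$$[K(f^{-n}(y)):K]\geq\exp(cd^{kn})$$
for all sufficiently large $n$. Moreover, for every $\eps>0$ there exists $c_\eps>0$ such that, for all $n$, at least a proportion $1-\eps$ of the points of $f^{-n}(y)$ have a Galois orbit of size at least $c_\eps d^{kn}$.
\end{theorem}

Both bounds are optimal up to the constants, since the Galois group acts faithfully on a $d^k$-ary tree of height $n$. The corresponding bounds in \cite{DY25} are $\lambda^n$. In dimension one, doubly exponential growth is conjectured for all post-critically infinite polynomials, see Pagano \cite{Pag21} and also \cite{LP25}. We refer to \cite{Jon13} for the examples and conditional results that go back to Odoni.

The proofs use a single place $v$ of bad reduction. In Section \ref{s:branches}, we code all but exponentially few periodic points by words in short $v$-adic inverse branches of $f$. An element of the local Galois group that fixes the short branches and moves a longer one therefore moves very few periodic points. By the equidistribution estimate of Section \ref{s:comparison}, it still moves a point in nearly every global Galois orbit. A transitive group containing such an element is very large. Playing a local constraint against the distribution of small points is an idea familiar from Bombieri--Zannier \cite{BZ01}. The resulting criteria, Theorems \ref{t:per} and \ref{t:pre}, concern individual maps, and in Section \ref{s:proofs} we check that typical maps satisfy them.

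We do not know whether Theorem \ref{Main1} holds for all large $n$. The method also does not apply to maps with good reduction everywhere.

\section{Comparison of sets of small points}\label{s:comparison}

Throughout, $m:=d^k$ and $F=(F_0,\dots,F_k)$. We fix a finite place $v$ and embeddings $\ovl K\subset\ovl K_v\subset\C_v$, and write $|\cdot|$ for the max norm on $\C_v^k$. The positive constants $c,C$ may change from line to line. They depend only on the data regarded as fixed, such as $f$, $v$ and the base point $y$. We will need the following bound.

\begin{proposition}[{\cite[Proposition 3.1]{DY25}}]\label{p:DY}
A hypersurface of degree $e$ contains at most $Ced^{(k-1)n}$ points of $\Per_n$, and at most $Ced^{(k-1)n}$ points of $f^{-n}(y)$.
\end{proposition}

For each place $w$ let $G_w:=\lim d^{-n}\log|F^n|_w$. Then $G_w\circ F=dG_w$ and $\big|G_w-\log|\cdot|_w\big|\leq c_w$, where $c_w=0$ for almost all $w$. These functions sum to the canonical height $\h_f$. For a form $s$ of degree $N$, put $\|s\|_w:=\sup|s|_we^{-NG_w}$. The next construction is due to Baker \cite{Bak06} for $k=1$ and to Looper \cite{Loo24} in general.

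\begin{lemma}\label{l:basis}
For $N\geq2$, the space of forms of degree $N$ is spanned by forms $s$ over $K$ with $\log\|s\|_w\leq Cc_w\log N$ for all $w$.
\end{lemma}

\proof
The ideal $(F_0,\dots,F_k)$ contains all forms of some degree $N_0$. So a form of degree $N$ is a sum of terms $z^I\cdot(s'\circ F)$ with $|I|<N_0$ and $\deg s'\leq N/d$. By induction, it is a linear combination of products of $O(\log N)$ coordinates of iterates of $F$. Each such coordinate has norm at most $e^{c_w}$.
\endproof

Fix a geometrically irreducible subvariety $Z\subset(\P^k)^q$ over $K$ of dimension $k$. Let $V_N$ be the space of restrictions to $Z$ of forms of multidegree $(N,\dots,N)$. A non-empty finite Galois-stable set $\Sigma\subset Z(\ovl K)$ is \emph{$(N,\eps)$-generic} if all components of its points have $\h_f\leq1/N$, and no non-zero element of $V_N\otimes\ovl K$ vanishes at more than $\eps|\Sigma|$ of its points. We write $\nu_\Sigma$ for the uniform probability measure on $\Sigma$.

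A \emph{gauge of degree $e$} is a function $\Psi=\max_i|P_i|/\max_l|Q_l|$, where the $P_i,Q_l$ are forms over $\C_v$ of multidegree $(e,\dots,e)$ and the $Q_l$ have no common zero. The maximum of two gauges is a gauge, whose degree is the sum of their degrees. The following is a quantitative form of Yuan's equidistribution theorem \cite{Yua08} at the place $v$. Compare \cite{FRL06} for $k=1$ and \cite{Yap24} for archimedean places.

\begin{proposition}\label{p:compare}
Fix $\kappa\in|\C_v^*|$ with $\kappa<1$. If $N\geq2$, the sets $\Sigma$ and $\Sigma'$ are $(N,\eps)$-generic and $\Psi$ is a gauge of degree $e\geq1$, then
$$\nu_{\Sigma'}(\Psi\leq\kappa)\leq\nu_\Sigma(\Psi<1)+2\eps+C\sqrt{e/N}\,\log N .$$
\end{proposition}

\proof
We may assume that $0<\eps<1$, that $e\leq N$ and that $N$ is large. Put $W:=\{\Psi\geq1\}$, $W':=\{\Psi\leq\kappa\}$ and $D:=\dim V_N$. Take a basis $s_1,\dots,s_D$ of $V_N$ consisting of products of the forms in Lemma \ref{l:basis}.

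More than $\eps|\Sigma|$ points of $\Sigma$ have at least a proportion $\nu_\Sigma(W)-\eps$ of their conjugates in $W$. By genericity, we can choose $x_1,\dots,x_D$ among them with $\det(s_i(x_l))\neq0$. Choose $x'_1,\dots,x'_D\in\Sigma'$ in the same way with respect to $W'$. For $\tau\in\Gal(\ovl K/K)$, let $A$ be the matrix with rows $(s_i(\tau x_l))_i$, computed with homogeneous coordinates for which $|G_v|\leq1/N$. Define $A'$ likewise. All entries have size at most $N^C$.

Apply the product formula to $\det(s_i(x_l))$, normalized at each place by $G_w$. The heights of the $x_l$ contribute $O(D)$. By Lemma \ref{l:basis} and the expansion of the determinant, the places $w\neq v$ contribute at most $CD\log N$. So, writing $\E$ for the average over $\tau$, we have
\begin{equation}\label{e:global}
\E\log|\det A\cdot\det A'|\geq-CD\log N.
\end{equation}

Taking suitable multiples of general linear combinations of the $P_i$ and of the $Q_l$, we find $P,Q$ such that, on $\Sigma\cup\Sigma'$, the form $Q$ does not vanish and $\psi:=P/Q$ satisfies $|\psi|=\kappa^{-1/2}\Psi$. Let $T:=\lceil\sqrt{N/e}\,\rceil$. The Hilbert polynomial of $Z$ gives $D':=\dim V_{N+eT}\leq D(1+CeT/N)$.

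Let $M$ consist of the rows of $A$ with $\tau x_l\in W$, and $M'$ of the rows of $A'$ with $\tau x'_l\in W'$. Let $S$ be the total number of these rows. Evaluate the elements $P^Ts_i$ and $Q^Ts_i$ of $V_{N+eT}\otimes\C_v$ at the corresponding $S$ points, and divide each row by $P^T$ or $Q^T$ respectively. This shows that
$$\begin{pmatrix} M&\psi^{-T}M\\ \psi^TM'&M'\end{pmatrix}$$
has rank at most $D'$. Its off-diagonal blocks have entries of size at most $\kappa^{T/2}N^C$. By multilinearity, every $S\times S$ minor of ${\rm diag}(M,M')$ has size at most $\kappa^{T(S-D')/2}N^{CD}$. By Laplace expansion, a bound of the same form holds for $|\det A\cdot\det A'|$. Hence \eqref{e:global} gives
$$\E S\leq D'+CD(\log N)/T.$$
Since $\E S\geq D(\nu_\Sigma(W)+\nu_{\Sigma'}(W')-2\eps)$, the result follows.
\endproof

\section{Inverse branches at a finite place}\label{s:branches}

Let $\Cc$ be the critical hypersurface of $f$. We say that $v$ is \emph{expanding} if its residue characteristic exceeds $m$ and there are a fixed point $a\in\P^k(K_v)$ and a set $\Omega\subset\P^k(\ovl K_v)$, with $a\in\Omega$ and $f^{-1}(\Omega)\subset\Omega$, such that
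\begin{enumerate}
\item[(E1)] $Df(a)$ is invertible and $\kappa:=\|Df(a)^{-1}\|<1$ in some basis over $K_v$;
\item[(E2)] for every neighbourhood $U$ of $a$, there is $t$ with $\Omega\subset f^t(U)$;
\item[(E3)] $a\notin f^i(\Cc)$ for $1\leq i\leq 2k+3$.
\end{enumerate}
In this section and the next, we assume that $v$ is expanding.

Since $\ovl K$ is countable, we can choose affine coordinates $z$ over $K_v$, centered at $a$ and satisfying (E1), such that the hyperplane at infinity $H_\infty$ and the hyperplanes $\{z_l=0\}$ contain no $\ovl K$-point other than $a$. Take a small $\omega\in K_v^*$ and put
$$r:=\kappa^{-1/2}|\omega|<1,\qquad B:=\{|z|<r\}\subset\C_v^k,\qquad V:=f(\Cc\cup H_\infty)\cup\bigcup_{l=1}^k\{z_l=\omega\}.$$
Then $\deg V\leq(k+2)m$. For $\omega$ small enough, $B$ avoids $f(\Cc\cup H_\infty)$, the map $f$ is injective on $B$, and its local inverse $g_0$ at $a$ satisfies $|g_0(z)|\leq\kappa|z|$ on $B$.

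A \emph{branch of order} $|g|=n$ is a map $g:B\to\C_v^k$, given by power series converging on $B$, with $f^n\circ g={\rm id}$. Its \emph{children} are the branches $h$ with $f\circ h=g$. By the inverse function theorem, $g$ is defined over $K_v(g(a))$. The group $\Gal(\ovl K_v/K_v)$ permutes the branches. Part (c) below is a non-archimedean version of the count of Lyubich \cite{Lyu83} and Briend--Duval \cite{BD01}.

\begin{lemma}\label{l:branch}
\begin{enumerate}
\item[(a)] Distinct branches of the same order have disjoint images.
\item[(b)] If $g(B)$ avoids $f(\Cc\cup H_\infty)$, then $g$ has exactly $m$ children.
\item[(c)] A hypersurface of degree $e$ meets the images of at most $ed^{(k-1)n}$ branches of order $n$.
\end{enumerate}
\end{lemma}

\proof
(a) If $g(z)=g'(z')$, then $z=z'$ and $f^n$ is \'etale at $g(z)$. So $g=g'$ near $z$, hence on $B$.

(b) There are $m$ germs $h$ at $a$ with $f\circ h=g$. On a closed linear disc in $B$ centered at $a$, the pull-back of $f$ by $g$ is a finite \'etale covering. Its Galois closure has degree dividing $m!$, so it is tame, and a tame finite \'etale Galois covering of a disc is trivial \cite[Theorem 6.3.2]{Ber93}. Thus $h$ converges on each such disc. The $z_l$ are integral over the coordinate ring of $\P^k\setminus f(\Cc\cup H_\infty)$, so $h$ is bounded uniformly on the discs of a given radius $r'<r$. Cauchy's estimates for its homogeneous components show that $h$ converges on $B$.

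(c) Let $Q$ be an equation of the hypersurface. Take a closed ball $B'\subset B$ centered at $a$, with radius in $|\C_v^*|$, that contains a zero of $Q\circ g$ for each branch $g$ in question. After rescaling, the reduction of $Q\circ g$ on $B'$ is a non-constant polynomial. It remains non-constant on a line $\ell$ through $a$ with general reduction, so $Q\circ g$ has an isolated zero on $\ell$. By (a), this produces distinct isolated points of $f^{-n}(\ell)\cap\{Q=0\}$. B\'ezout's inequality gives the bound.
\endproof

A branch $g$ is \emph{admissible} if $f^i(g(B))\cap V=\emptyset$ for $0\leq i<|g|$. By (E3) and the choice of coordinates, we can fix $\omega$ so small that all branches of order at most $2k+2$ are admissible. Indeed, $g_0^i(B)\subset\{|z|<|\omega|\}$ for $i\geq 1$, and the other branches take values near points where no $z_l$ vanishes. We then fix $t_0\geq1$ with $\Omega\subset f^{t_0}(B)$.

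Let $\eta_nm^n$ be the number of non-admissible children of admissible branches of order $n-1$. By Lemma \ref{l:branch}(c),
\begin{equation}\label{e:eta}
\eta_n\leq(k+2)d^{k-n}\qquad\text{and}\qquad\sum_n\eta_n\leq\sum_{n\geq2k+3}(k+2)d^{k-n}<\frac12.
\end{equation}
In particular, there are at least $m^n/2$ admissible branches of order $n$.

A \emph{return} is an admissible branch $u$ of positive order with $u(B)\cap B\neq\emptyset$. The functions $z_l\circ u-\omega$ have no zero on $B$, so they have constant absolute value, which is less than $r$. Hence $u$ maps $B$ into a strictly smaller ball. It is therefore a contraction, with a unique fixed point $\Fix(u)\in\Per_{|u|}$, rational over the field of definition of $u$. If $g$ is admissible and $u$ is a return, then $g\circ u$ is admissible. A return is \emph{prime} if it is not a composition of two returns. For instance, $g_0$ is prime.

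We now show that the prime returns form a tower with exponential tails, in the spirit of Young \cite{You98}. A \emph{path} is a sequence $(x_t)_{t\geq0}$ with $f(x_{t+1})=x_t$. It \emph{follows $g$ from time $s$} if $x_s\in B$ and $x_{s+|g|}=g(x_s)$. We call $s$ a \emph{renewal time} if the path follows admissible branches of every order from time $s$.

Between two renewal times a path follows a return $u$. If there is a third renewal time in between, then $u$ is composite by Lemma \ref{l:branch}(a). Conversely, if $u=u_2\circ u_1$ with $u_1,u_2$ returns, the end of $u_1$ is a renewal time. So if a path follows an infinite sequence of prime returns, its renewal times are exactly the times at which they begin. In particular, each return factors uniquely into prime returns.

The \emph{random path from $y$} is obtained by setting $x_0=y$ and choosing $x_{t+1}$ uniformly among the $m$ preimages of $x_t$, counted with multiplicity. Let $p_nm^n$ be the number of prime returns of order $n$, and $U_nm^n$ the number of all returns of order $n$, with $U_0:=1$.

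\begin{lemma}\label{l:renewal}
There is $\theta\in(1/d,1)$ with the following properties.
\begin{enumerate}
\item[(a)] The random path from any $y\in\Omega$ has a renewal time in $[1,j]$ with probability at least $1-C\theta^j$, uniformly in $y$.
\item[(b)] We have $p_n\leq C\theta^n$ and $U_n=1/\ovl p+O(\theta^n)$, where $\ovl p:=\sum np_n$. In particular, $U_n\geq c$.
\end{enumerate}
\end{lemma}

\proof
(a) Wait for the first time $s\geq1$ with $x_s\in B$. With conditional probability $\eta_n$, the path then follows admissible branches for exactly $n-1$ steps. In that case we begin waiting again at time $s+n$. Otherwise $s$ is a renewal time, and this has conditional probability $\varrho:=1-\sum\eta_n>1/2$.

From any point of $\Omega$, the path is in $B$ after $t_0$ steps with probability at least $m^{-t_0}$. So $w(\beta):=\sup_y\E\beta^s$ tends to $1$ as $\beta\downarrow1$. By the Markov property and \eqref{e:eta}, the first positive renewal time $\tau$ satisfies
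$$\E\beta^\tau\leq\sum_{i\geq0}w(\beta)^{i+1}\Big(\sum_n\eta_n\beta^n\Big)^i<\infty$$
for some $\beta>1$.

(b) For the random path from $a$, the probability that $0$ and $n$ are consecutive renewal times is $\varrho p_n$. So (a) gives $\sum p_n=1$ and $p_n\leq C\theta^n$. Since $p_1>0$, the function $1-\sum p_n\zeta^n$, which is holomorphic near the closed unit disc, vanishes on that disc only at $\zeta=1$, and to order one. By unique factorization, its reciprocal is $\sum U_n\zeta^n$. The estimate for $U_n$ follows after increasing $\theta$.
\endproof

Fix $y\in\Omega\cap\P^k(K_v)$. Let $L_j$ be the extension of $K_v$ generated by the coefficients of the returns of order at most $j$, and put $E_j:=K_v(f^{-j}(a),f^{-j}(y))$. All branches of order at most $j$ are defined over $E_j$. The proof below counts periodic points with an exponentially small error; over $\C$, such a count is given in \cite{dTDK25}.

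\begin{proposition}\label{p:rational}
We have $|\Per_n|=m^n(1+O(\theta^n))$. For $1\leq j\leq n$, all but $Cn\theta^jm^n$ points of $\Per_n$ are rational over $L_j$, and all but $Cn\theta^jm^n$ points of $f^{-n}(y)$ are rational over $E_j$.
\end{proposition}

\proof
Consider triples $(g,u,i)$, where $g$ is a prime return, $u$ is a return or the identity, $|g|+|u|=n$ and $0\leq i<|g|$. To each we attach $x:=f^i(\Fix(g\circ u))\in\Per_n$. The periodic path from $x$ follows $u,g,u,g,\dots$ from time $i$. Its set of renewal times is $n$-periodic and misses the interval $(i+|u|,i+n)$, which contains $[n,n+i)$. So $i$ is its first renewal time. Hence $x$ determines $i$, then $g\circ u$, then the triple.

The number of triples is
$$m^n\sum_{l\leq n}lp_lU_{n-l}=m^n(1+O(\theta^n)),$$
after increasing $\theta$ once more. On the other hand, $|\Per_n|\leq1+d^n+\dots+d^{kn}$. This gives the first assertion. Since $U_l\leq1$, the number of triples involving a prime return of order greater than $j$ is at most
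$$m^n\Big(\sum_{l>j}lp_l+\ovl p\,n\sum_{l>j}p_l\Big)\leq Cn\theta^jm^n.$$
The other triples give points rational over $L_j$.

With probability at least $1-Cn\theta^j$, the random path from $y$ has a renewal time in $(s,s+j]$ for every $s\leq n$. Then $x_n$ is obtained from a preimage of $y$ of order at most $j$ by applying branches of order at most $j$, so it is rational over $E_j$. Each point of $f^{-n}(y)$ has probability at least $m^{-n}$, and the last assertion follows.
\endproof

We also need branches that are not defined over these fields. Call an admissible branch \emph{$i$-safe} if all its descendants in the next $i$ generations are admissible. By \eqref{e:eta}, at most $Cid^{(k-1)(n+i)}$ admissible branches of order $n$ fail to be $i$-safe. So for large $i$, at least $m^{ki}/3$ branches of order $ki$ are $i$-safe. Consider the following two conditions.
\begin{enumerate}
\item[(I)] The iterated preimages of $a$ generate an infinite extension of $K_v$.
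\item[(R)] There is $\beta>1$ such that, for all large $i$, every point of $\Omega$ has a preimage $x$ under $f^i$ for which $K_v(x)/K_v$ has ramification index at least $\beta^i$.
\end{enumerate}

\begin{lemma}\label{l:jump}
\begin{enumerate}
\item[(a)] If {\rm(I)} holds, then $L_{j+1}\neq L_j$ for infinitely many $j$.
\item[(b)] If {\rm(R)} holds, then for every large $j$ there is a $j$-safe branch of order at most $Cj$ that is defined over $E_j$ and has a child not defined over $E_j$.
\end{enumerate}
\end{lemma}

\proof
(a) Let $E/K_v$ be finite. Some iterated preimage of $a$ lies outside the closed set $\P^k(E)$. Since $f$ is open, (E2) gives an integer $i$ such that, from every point of $\Omega$, some path passes through a point outside $\P^k(E)$ and afterwards lies in $B$ at time $i$. Starting from $g(a)$ with $g$ an $i$-safe branch, we obtain a return that is not defined over $E$.

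(b) The group $\Gal(E_j/K_v)$ acts faithfully on two rooted trees of height $j$ in which each vertex has at most $m$ children. So its exponent divides $(m!)^j$. Its inertia group is then tame, hence cyclic of order at most $(m!)^j$. Let $i=Aj$, where $A$ is a fixed positive integer with $\beta^A>m!$. By Proposition \ref{p:rational}, applied with base point $a$, some $2i$-safe branch $g'$ of order $2ki$ is defined over $E_j$. By (R), applied to $g'(a)$, some descendant of $g'$ in generation $i$ is not defined over $E_j$. Take its last ancestor that is.
\endproof

\section{Lower bounds for periodic points and for negative orbits}

We treat two situations together. For periodic points, let $Z:=\P^k$ and $\Sigma_n:=\Per_n$. For negative orbits, a \emph{labelled tree with root $x$} is a tuple $\mathbf x=(x_{il})_{1\leq i,l\leq m}$ of distinct points of $f^{-2}(x)$ such that $f(x_{il})$ depends only on $i$. The group $S_m\wr S_m$ acts simply transitively on the labelled trees with a given root. Let $Z\subset(\P^k)^{m^2}$ be the Zariski closure of the set of labelled trees. In this situation we assume
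\begin{enumerate}
\item[(M)] the geometric monodromy group of $f^2$ is $S_m\wr S_m$,
\end{enumerate}
which means that $Z$ is geometrically irreducible. We fix $y\in\Omega\cap\P^k(K)$ and let $\Sigma_n$ be the set of labelled trees with root in $f^{-n}(y)$.

\begin{proposition}\label{p:hit}
There is a constant $C_0$ with the following property. Let $\mathbf h=(h_1,\dots,h_q)$ be admissible branches of the same order $l\geq2$ with $\mathbf h(B)\subset Z$, and let $n\geq C_0l$. Then there is $t$ with $l+t\leq n/2$ such that $\mathbf w:=\mathbf h\circ g_0^t$ satisfies
$$|\Sigma\cap\mathbf w(B)|\geq c\,m^{-l-t}|\Sigma|$$
for every Galois-stable $\Sigma\subset\Sigma_n$ with $|\Sigma|\geq d^{-n/4}m^n$.
\end{proposition}

\proof
Let $\dist$ be the chordal distance in our coordinates, and let $\Lambda>1$ in $|\C_v^*|$ be a Lipschitz constant for $f$. Put $\rho:=r\Lambda^{-l}$ and take $t\leq Cl$ with $\kappa^t\leq\rho$. The function
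$$\Psi(\mathbf x):=\max\Big(\max_{i\leq q}\frac{\dist(x_i,h_i(a))}{\rho},\ \max_{0\leq s\leq t}\frac{\dist(f^{l+s}(x_1),a)}{r}\Big)$$
is a gauge of degree at most $C^l$.

The map $f^l$ sends the open ball of radius $\rho$ about $h_i(a)$ into $B$. So $h_i\circ f^l={\rm id}$ on this ball, by the identity principle. Hence, if $\mathbf x\in Z$ and $\Psi(\mathbf x)<1$, then $\mathbf x=\mathbf h(z)$ with $z,f(z),\dots,f^t(z)\in B$. Since $f$ is injective on $B$, this gives $\mathbf x\in\mathbf w(B)$.

The coordinates of $h_i$ omit the value $\omega$, so $|h_i|\leq\max(1,|h_i(a)|)$ on $B$. The Schwarz lemma then gives $\dist(h_i(z),h_i(a))\leq|z|/r$. It follows that $\Psi\leq\kappa$ on $\mathbf w(g_0(B))$.

This last set contains at least $cm^{n-l-t}$ points of $\Sigma_n$, by Lemmas \ref{l:branch}(a) and \ref{l:renewal}(b). In the first situation these are the points $\Fix(\mathbf w\circ g_0\circ u)$, and in the second the points $\mathbf w\circ g_0\circ u(y')$ for a fixed $y'\in B\cap f^{-t_0}(y)$. In both, $u$ runs over the returns of the appropriate order. So $\nu_{\Sigma_n}(\Psi\leq\kappa)\geq cm^{-l-t}$.

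Let $N:=\lceil d^{n/2}\rceil$. The zeros of a non-zero element of $V_N\otimes\ovl K$ lie over a hypersurface of $\P^k$ of degree at most $CN$, and the points of $\Sigma_n$ have height $O(d^{-n})$. By Proposition \ref{p:DY}, both $\Sigma$ and $\Sigma_n$ are $(N,Cd^{-n/4})$-generic. Proposition \ref{p:compare} now yields
$$\nu_\Sigma(\mathbf w(B))\geq cm^{-l-t}-C^lnd^{-n/4},$$
which gives the result if $C_0$ is large.
\endproof

\begin{theorem}\label{t:per}
Suppose that $f$ has an expanding place. If {\rm(I)} holds, then $f$ satisfies the conclusions of Theorem \ref{Main1}. If {\rm(R)} holds, then it satisfies them for some $\lambda>1$ and all large $n$.
\end{theorem}

\proof
Suppose that $\sigma\in\Gal(\ovl K_v/L_j)$ moves a return $h$ of order $l$, and let $n\geq C_0l$. Then $\sigma$ moves every periodic point in $h(B)$, by Lemma \ref{l:branch}(a). Apply Proposition \ref{p:hit} to the union of the Galois orbits in $\Per_n$ that $\sigma$ fixes pointwise. It shows that this union has fewer than $d^{-n/4}m^n$ points.

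Put $\delta:=(n\theta^j)^{1/2}$. By Proposition \ref{p:rational}, $\sigma$ moves at most $C\delta^2m^n$ points of $\Per_n$. So all but a proportion $C(\delta+d^{-n/4})$ of the points of $\Per_n$ lie in a Galois orbit $O$ of which $\sigma$ moves at least one and at most $\delta|O|$ points.

We conclude with a classical argument on permutation groups, see \cite[Section 3.3]{DM96}. A random conjugate of $\sigma$ in $\Gal(K(O)/K)$ moves a given point with probability at most $\delta$. So any set of fewer than $1/\delta$ points of $O$ is fixed pointwise by a non-trivial element, and does not generate $K(O)$. Adjoining points one at a time, each outside the field already obtained, we get
$$[K(O):K]\geq2^{1/\delta}.$$

It remains to choose $j\geq cn$. Under (I), Lemma \ref{l:jump}(a) allows us to take $l=j+1$ for infinitely many $j$. We use all $n\in[2C_0j,2C_0j/\eps]$, and these intervals cover a set of upper density at least $1-\eps$. Under (R), the child in Lemma \ref{l:jump}(b), with $y=a$, has a descendant $t_0$ generations later that is a return. This return has order at most $Cj$ and is not defined over $L_j$. So we may take $j=\lfloor n/(CC_0)\rfloor$ for every large $n$.
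\endproof

We turn to negative orbits and assume that $m\geq5$. Call a point $x$ \emph{good} if $|f^{-2}(x)|=m^2$ and the group
$$H_x:=\Gal(K(f^{-2}(x))/K(x))\subset S_m\wr S_m$$
contains $A_m^m$ and induces at least $A_m$ on $f^{-1}(x)$. In that case $A_m^m$ is a minimal normal subgroup of $H_x$ with trivial centralizer, so it lies in every non-trivial normal subgroup of $H_x$.

\begin{lemma}\label{l:wreath}
Suppose that $b$ and all its iterated preimages are good, and let $\Gamma_n$ be the Galois group of $K(f^{-n}(b))$ over $K(b)$. Then $N_n:=\ker(\Gamma_{n+1}\to\Gamma_n)$ contains $A_m^{m^n}$ for all $n\geq0$.
\end{lemma}

\proof
We use induction, the case $n=0$ being clear. Let $x\in f^{-(n-1)}(b)$. The image of $N_n$ in $H_x$ is normal. If it were trivial, $H_x$ would be a quotient of the stabilizer of $x$ in $\Gamma_n$. The factor $A_m\subset N_{n-1}$ that permutes $f^{-1}(x)$ would then map to a normal subgroup of $H_x$ of order $m!/2$, which is impossible. So the image of $N_n$ contains $A_m^m$, and so does that of $[N_n,N_n]$.

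Thus $[N_n,N_n]$ is a subdirect product of copies of the simple group $A_m$, indexed by $f^{-n}(b)$. It is therefore a product of diagonal subgroups along a $\Gamma_n$-invariant partition of $f^{-n}(b)$, and no part contains two points with the same image under $f$. If a part contained two points with different images, an element of $N_{n-1}$ would fix the first and move the second, producing two points of that part with the same image. So all parts are singletons.
\endproof

\begin{theorem}\label{t:pre}
Suppose that $m\geq5$, that {\rm(M)} holds and that $f$ has an expanding place satisfying {\rm(R)}. Then the conclusions of Theorem \ref{Main3} hold for every $y\in\Omega\cap\P^k(K)$.
\end{theorem}

\proof
We first show that at most $e^{-cn}m^n$ points of $f^{-n}(y)$ fail to be good, for large $n$. Let $j$ be the integer part of a small constant times $n$. Take $g$ as in Lemma \ref{l:jump}(b), and $\sigma\in\Gal(\ovl K_v/E_j)$ moving a child of $g$. Arrange the $m^2$ grandchildren of $g$ in a tuple $\mathbf h$ whose values are labelled trees. Then $\sigma\mathbf h=\gamma\mathbf h$ for some $\gamma\in S_m\wr S_m$ with non-trivial image in $S_m$. Let $l,t,\mathbf w$ be as in Proposition \ref{p:hit}.

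Let $\Sigma$ be the set of $\mathbf x\in\Sigma_n$ such that $\gamma\mathbf x$ is not a Galois conjugate of $\mathbf x$. This set is Galois-stable. A point of $\Sigma\cap\mathbf w(B)$ has the form $\mathbf w(z)$ with $z\in f^{-(n+2-l-t)}(y)$. Here $z$ is not rational over $E_j$, since otherwise $\sigma(\mathbf w(z))=\gamma\mathbf w(z)$. So Proposition \ref{p:rational} gives $|\Sigma\cap\mathbf w(B)|\leq Cn\theta^jm^{n-l-t}$. Comparing with Proposition \ref{p:hit}, we obtain
$$|\Sigma|\leq\max(d^{-n/4},Cn\theta^j)\,m^n.$$
By Proposition \ref{p:DY}, at most $Cd^{-n}m^n$ points of $f^{-n}(y)$ are critical values of $f^2$. If $x\in f^{-n}(y)$ is neither such a point nor the root of a tree in $\Sigma$, then $H_x$ contains every conjugate of $\gamma$ in $S_m\wr S_m$. These generate a group containing $A_m\wr A_m$, so $x$ is good. This proves the claim.

Now consider the random path from $y$. If it has a renewal time at most $s$, then $f^n$ has multiplicity at most $m^s$ at $x_n$. The probability that this happens and that $x_n$ is not good is therefore at most $m^se^{-cn}$. By Lemma \ref{l:renewal}(a) and the Borel--Cantelli lemma, almost surely $x_n$ is good for all large $n$.

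Given $\eps>0$, choose $n_0$ such that, with probability at least $1-\eps$, the point $x_n$ is good for all $n\geq n_0$. For such a path, put $b:=x_{n_0}$. Then $[K(x_n):K(b)]=m^{n-n_0}$. So at most $\eps m^n$ points of $f^{-n}(y)$ have degree less than $m^{n-n_0}$. As $|f^{-n}(y)|\geq cm^n$ by Lemma \ref{l:renewal}(b), this gives the assertion on Galois orbits. Moreover, every iterated preimage of $b$ is conjugate to some $x_n$ with $n\geq n_0$, hence is good. Lemma \ref{l:wreath} then gives $[K(f^{-n}(y)):K]\geq(m!/2)^{m^{n-n_0-1}}$.
\endproof

\section{Proofs of main theorems}\label{s:proofs}

It remains to check that typical maps satisfy the hypotheses of Theorems \ref{t:per} and \ref{t:pre}. We begin with the geometric conditions. Proper algebraic subsets of the spaces of coefficients have density zero, so we may discard them.

\begin{lemma}\label{l:generic}
For a Zariski-general endomorphism, every fixed point satisfies {\rm(E3)}. For a Zariski-general polynomial endomorphism of degree $d\geq3$, every fixed point in $\A^k$ satisfies {\rm(E3)}, and {\rm(M)} holds.
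\end{lemma}

\proof
In both cases, the pairs $(F,a)$ with $a$ such a fixed point form an irreducible variety, since the conditions on $F$ are linear for a given $a$. It has the same dimension as the space of coefficients. The failure of (E3) is a closed condition, and (E3) holds for the power map at $[1:\dots:1]$. This proves the assertions on (E3).

Condition (M) is constructible, so it suffices to check it on a Zariski dense set of complex polynomial maps. On the complement of the diagonal in $\A^k\times\A^k$, consider the linear system of the functions $P(x)-P(x')$ with $\deg P\leq d$. It has no base point and defines a quasi-finite map, because any four points impose independent conditions on $P$. By Bertini's theorem, $\{x\neq x':f(x)=f(x')\}$ is irreducible for general $f$. So the monodromy group of $f$ is $2$-transitive.

Next take $k-1$ general polynomials of degree $d$, and a general hypersurface of degree $d$ tangent to the curve that they define. We obtain a polynomial endomorphism $\phi$ with $|\phi^{-1}(0)|=m-1$. Choose $x$ such that $\phi(x)$ is not a critical value, and a general affine automorphism $\alpha$ with $\alpha(0)=x$. For $f:=\alpha\circ\phi$, the fibre of $f$ over $f(x)$ has $m$ points and that of $f^2$ has $m^2-1$. So the monodromy group of $f$ contains a transposition, and that of $f^2$ contains a transposition of two points with the same image under $f$. These properties persist for nearby maps. Together with $2$-transitivity, they show that the two groups are $S_m$ and $S_m\wr S_m$.
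\endproof

From now on, $v$ has residue characteristic greater than $m$, and $\mathfrak p$ is the maximal ideal of $\Oc_v$. We say that $F$ has a \emph{simple hole} at $v$ if the reduced forms $\ovl F_i$ define a single reduced point $h$. The image of the differential of $\ovl F$ at $h$ is then a hyperplane $H$, and $\ovl F$ induces a map $\ovl f:\P^k\setminus\{h\}\to\P^k$.

For each point $\ovl y$, the scheme $\{\ovl F\wedge\ovl y=0\}$ is defined by $k$ forms in the span of the $\ovl F_i$. It is finite: a curve contained in it would have intersection number at most $1$ with the remaining form, which has degree $d$. By flatness, if $y$ reduces to $\ovl y$, then every point of $\ovl f^{-1}(\ovl y)\cup\{h\}$ is the reduction of a preimage of $y$.

\begin{lemma}\label{l:hole1}
Suppose that $F$ has a simple hole at $v$, that $h\notin H$ and that $\ovl f$ is surjective. Then {\rm(E1)}, {\rm(E2)} and {\rm(I)} hold for some fixed point $a$, with $\Omega=\P^k(\ovl K_v)$.
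\end{lemma}

\proof
Choose coordinates over $\Oc_v$ in which $h$ is the origin of $\A^k$ and $H$ is at infinity. Consider the system $F_i(1,z)=w_iF_0(1,z)$, $1\leq i\leq k$, over the ring $\Oc_v\langle w\rangle$ of restricted power series. Modulo $\mathfrak p$ it has the solution $z=0$, with invertible Jacobian. Hensel's lemma gives a solution $z=g_0(w)$ with coefficients in $\mathfrak p$. This is an inverse branch of $f$ that contracts the closed unit ball to a fixed point $a$, which proves (E1). Every point has a preimage reducing to $h$, hence lying in this ball, which proves (E2).

By surjectivity, there are points $\ovl x_0=h,\ovl x_1,\ovl x_2,\dots$ with $\ovl x_i\neq h$ and $\ovl f(\ovl x_i)=\ovl x_{i-1}$ for $i\geq1$. They are necessarily distinct, and they lift to iterated preimages of $a$. This proves (I).
\endproof

\begin{lemma}\label{l:hole2}
Suppose that $f$ is polynomial, $d\geq3$ and $F$ has a simple hole at $v$. Then {\rm(E1)}, {\rm(E2)} and {\rm(R)} hold for some fixed point $a\in\A^k(K_v)$, and $\Omega$ can be chosen to contain any given point of $\A^k(K)$. The three conditions also hold for all endomorphisms that are $v$-adically close enough to $F$.
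\end{lemma}

\proof
We may assume that $h=[0:\dots:0:1]$. Near $h$ we use the coordinates $\zeta_i=z_i/z_k$, $0\leq i<k$, and put $\Phi(\zeta):=(F_1,\dots,F_k)(\zeta,1)$. Since the hole is simple, $\Phi$ is an isometry of $\{|\zeta|<1\}$ onto itself. Let $\zeta^*$ be its zero. Then $s:=\zeta_0^*\in\mathfrak p$ is non-zero, because $f$ is a morphism. Put $R:=1/|s|$ and $\B:=\{|z|\leq R\}\subset\A^k$.

The map $f$ preserves the closed unit ball. Let $|z|>1$. If $z$ does not reduce to $h$, then $|f(z)|=|z|^d$. If it does, then $|z|=1/|\zeta_0|$ and
\begin{equation}\label{e:size}
|f(z)|=|z|^d\,|\zeta-\zeta^*|\geq|z|^d\,|\zeta_0-s|.
\end{equation}
Consequently,
\begin{equation}\label{e:growth}
|f(z)|\geq|z|^{d-1}\qquad\text{whenever }|z|>1\text{ and }|z|\neq R.
\end{equation}
So $f^{-1}(\B)\subset\B$, and for each affine point $y$ we have $f^{-n}(y)\subset\B$ for large $n$.

We now solve $f(z)=w$ for $w\in\B$. Put $\zeta=\zeta^*+s\xi$ and $w'=sw$. The equation $\Phi(\zeta)=\zeta_0^dw$ becomes
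$$A\xi+sP(\xi)=s^{d-2}(1+\xi_0)^dw',$$
with $A\in{\rm GL}_k(\Oc_v)$ and $P$ a polynomial map over $\Oc_v$. As $d\geq3$, it has a unique solution with $|\xi|\leq1$. This solution is simple and lies in $s\Oc_v\langle w'\rangle^k$. Since $sz=(\zeta_1,\dots,\zeta_{k-1},1)/(1+\xi_0)$, we obtain a contracting inverse branch $g_0:\B\to\B$ with $|g_0|\equiv R$. Its fixed point satisfies (E1) and (E2), with $\Omega$ the union of $\B(\ovl K_v)$ and the negative orbit of the given point.

By \eqref{e:size}, $g_0(w)$ is the only preimage of $w\in\B$ of norm $R$. So if $1<|w|\leq R$, then \eqref{e:growth} shows that another preimage $z$ satisfies $1<|z|\leq|w|^{1/(d-1)}$. Applying $g_0$ once and then this remark, we see that every point of $\B$ has a preimage $x$ under $f^i$ with
$$0<\log|x|\leq(d-1)^{1-i}\log R.$$
The ramification index of $K_v(x)$ is then at least $c(d-1)^i$, which proves (R).

Finally, a small change of $F_1,\dots,F_k$ does not change $|s|$, and we may replace $F_0$ by any form congruent to $z_0^d$ modulo $s^{d+1}$. This leaves $|f|$ unchanged on $\B$, and only adds a multiple of $s^{d-1}$ to the equation for $\xi$. Outside $\B$, in homogeneous coordinates of norm $1$, we have $|F_0|\leq|s|^d$ and $\max_{i\geq1}|F_i|\geq|s|$. So $f^{-1}(\B)\subset\B$ still holds, and the argument applies with $\Omega=\B(\ovl K_v)$.
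\endproof

\begin{proof}[Proof of Theorem \ref{Main1}]
Among the tuples $\ovl F$ vanishing at $h=[1:0:\dots:0]$, the hypotheses of Lemma \ref{l:hole1} are Zariski open. For surjectivity, note that it fails exactly when one of the schemes $\{\ovl F\wedge\ovl y=0\}$, which have length $m$, is supported at $h$. This is a closed condition, and it requires $\ovl y\in H$.

We check that this open set is non-empty in characteristic zero. Take $F_i=z_i(z_0^{d-1}+z_i^{d-1})$ for $i\geq1$. If $d\geq3$, take $F_0=z_0^{d-2}\ell^2$, with $\ell$ a general linear form in $z_1,\dots,z_k$. Then $H=\{z_0=0\}$ is mapped onto itself. If $d=2$, so that $k\geq2$, take $F_0=z_1^2+\dots+z_k^2$, and again $H=\{z_0=0\}$. For $\ovl y=[0:e]$, the length at $h$ is the order of vanishing of $\sum z_i^2$ along the germ $z_i+z_i^2=te_i$. Up to a signed Catalan number, the coefficient of $t^l$ is $\sum e_i^l$ for $l\geq2$. By Vandermonde's determinant, this order is at most $k+1<m$.

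Let $q_v$ be the size of the residue field. Vanishing at a given point imposes $k+1$ linear conditions, and there are about $q_v^k$ choices for the hole. So the hypotheses of Lemma \ref{l:hole1} hold for a proportion $(1+o(1))/q_v$ of the reductions at $v$. The conditions at distinct places are independent and $\sum1/q_v=\infty$. Hence almost every $F$ satisfies them at some place. By Lemma \ref{l:generic}, this place is expanding for almost every $F$, and Theorem \ref{t:per} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main2} and \ref{Main3}]
Polynomial tuples with a simple hole exist: take $F_0=z_0^d$, $F_i=z_i^d+z_k^{d-1}z_{i-1}$ for $1\leq i<k$, and $F_k=z_k^{d-1}z_{k-1}$. Vanishing at a given point at infinity imposes $k$ linear conditions, and there are about $q_v^{k-1}$ such points. As above, almost every polynomial endomorphism has a simple hole at some place of residue characteristic greater than $m$. By Lemmas \ref{l:generic} and \ref{l:hole2}, almost every one satisfies (M) and has an expanding place with property (R). Theorems \ref{t:per} and \ref{t:pre} give the assertions on polynomial maps.

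The last part of Lemma \ref{l:hole2} provides a congruence class of arbitrary endomorphisms satisfying (E1), (E2) and (R). It has positive density, and almost every member satisfies (E3). This completes the proof of Theorem \ref{Main2}.
\end{proof}

\end{document}
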